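\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Global Quasi-Periodic Solutions of the Generalized BBM Equation]{Global Solutions of the Quasi-Periodic Cauchy Problem for the Generalized Benjamin-Bona-Mahony Equation on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves global existence and uniqueness for the equation $u_t-u_{xxt}+u_x+u^{p-1}u_x=0$ with real quasi-periodic initial data of arbitrary size. When $p=2$ or $p$ is odd, the result holds for every wave vector, and indeed for all real bounded continuous data. For the remaining powers it holds for an explicit residual set of wave vectors. Polynomial decay of the Fourier coefficients persists for all times with the same exponent, and absolute summability and analyticity persist as well. The earlier results of Damanik-Li-Xu and Papenburg are local in time. We also show that arbitrarily small complex data can blow up, and that for complex data the time horizon of Damanik-Li-Xu is optimal up to a logarithm.
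\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Benjamin-Bona-Mahony (BBM) equation
\begin{align}\label{bbm}
u_t-u_{xxt}+u_x+uu_x=0
\end{align}
describes long water waves in the same regime as the Korteweg-de Vries (KdV) equation; see \cite{BBM72}. In contrast to KdV, it has only three independent conservation laws \cite{O79}. One of them is the $H^1$ norm, and this gives global solutions for decaying and for periodic data. A quasi-periodic function has infinite $H^1(\R)$ norm. Its mean energy is finite, but does not control its amplitude once there are two independent frequencies.

The known global results for large classes of quasi-periodic data rely, for the standard dispersive models, on complete integrability. For KdV, Damanik and Goldstein \cite{DG16} treated small analytic data with Diophantine frequencies, and Kotani \cite{K23} constructed the flow for a large class of smooth non-decaying data. Klaus \cite{K26} recently proved global well-posedness of the defocusing cubic Schr\"odinger equation in the modulation space $M^{\infty,1}(\R)$, which contains all absolutely convergent sums of plane waves. Each of these works uses a Lax operator, a tool that is not available for \eqref{bbm}.

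We consider, for an integer $p\geq2$, the generalized BBM (gBBM) equation
\begin{align}\label{gbbm}
u_t-u_{xxt}+u_x+u^{p-1}u_x=0,\qquad u(0,\cdot)=u_0,
\end{align}
on the real line. The data of primary interest are
\begin{align}\label{data}
u_0(x)=\sum_{n\in\Z^\nu}c(n)e^{\ii\langle n\rangle x},\qquad \sum_{n\in\Z^\nu}|c(n)|<\infty.
\end{align}
Here $\langle n\rangle=n\cdot\omega$, and the components of the wave vector $\omega\in\R^\nu$ are rationally independent. We write $|n|=|n_1|+\dots+|n_\nu|$. Damanik, Li, and Xu \cite{DLX22} studied this problem under the exponential decay condition
\begin{align}\label{exd}
|c(n)|\leq\mathcal A^{\frac1{p-1}}e^{-\rho|n|},\quad\forall n\in\Z^\nu,
\end{align}
with $0<\rho\leq1$, and under the polynomial decay condition
\begin{align}\label{pod}
|c(n)|\leq\mathcal A^{\frac1{p-1}}(1+|n|)^{-r},\quad\forall n\in\Z^\nu,
\end{align}
with $r>4\nu+8$. They obtained a unique classical solution on a time interval of length proportional to $\mathcal A^{-1}$, whose Fourier coefficients decay with parameter $\rho/2$ and $r/2$, respectively. Papenburg \cite{P24} then treated \eqref{gbbm} as an ODE in a Banach space and proved local well-posedness in quasi-periodic Wiener algebras. To the best of our knowledge it has remained open, even for $p=2$ and small analytic data, whether these solutions exist for all times. This is the question addressed here.

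Let $C_b^k$ be the space of complex functions on $\R$ with bounded continuous derivatives up to order $k$. We write $C_b=C_b^0$ and denote the supremum norm by $\|\cdot\|$. A \emph{solution} on an interval $I\ni0$ is a continuous function on $I\times\R$ that is bounded on $I'\times\R$ for each compact $I'\subset I$ and satisfies \eqref{gbbm} in the sense of distributions, with $u^{p-1}u_x=(u^p/p)_x$. It is \emph{classical} if it belongs to $C^1(I;C_b^2)$. It is \emph{spatially quasi-periodic} if each $u(t)$ lies in the closed span $\mathcal Q_\omega\subset C_b$ of the functions $e^{\ii\langle n\rangle x}$. In that case its Fourier coefficients are
\[
c(t,n):=\lim_{L\to\infty}\frac1{2L}\int_{-L}^Lu(t,x)e^{-\ii\langle n\rangle x}\dd x.
\]
Finally, let $\Omega_p$ be the set of rationally independent $\omega\in\R^\nu$ such that for each $j\in\mathbb N$ there is a real number $L_j\geq j$ with
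\begin{align}\label{omega}
\operatorname{dist}(L_j\omega,2\pi\Z^\nu)<\exp\big(-jL_j^{(p-1)/2}\big).
\end{align}
This is a dense $G_\delta$ subset of $\R^\nu$; see Section~\ref{s.generic}.

There are three main results: Theorem A (global existence), Theorem B (persistence of Fourier decay), and Theorem C (blow-up for complex data).

\begin{theoa}
Let $u_0\in C_b$ be real-valued, and assume one of the following:
\begin{enumerate}
\item[(i)] $p=2$ or $p$ is odd;
\item[(ii)] $p\geq2$ is arbitrary, and $u_0$ has the form \eqref{data} with $\omega\in\Omega_p$ and $\sum_n|n||c(n)|<\infty$.
\end{enumerate}
Then \eqref{gbbm} has a unique solution $u$ on $\R$. It is classical if $u_0\in C_b^2$, and spatially quasi-periodic if $u_0\in\mathcal Q_\omega$. In case {\rm(i)}, if $u_0\in C_b^1$, then
\begin{align}\label{growth}
\|u(t)\|\leq C(1+|t|)^{\kappa_p},\quad\forall t\in\R,\qquad
\kappa_p:=\begin{cases}1,&p=2;\\ \frac34-\frac1{p+3},&p\text{ odd},\end{cases}
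\end{align}
where $C$ depends only on $p$, $\|u_0\|$, and $\|u_0'\|$.
\end{theoa}

\begin{rema}
Case (i) involves no smallness and no arithmetic condition. It covers, for instance, $u_0(x)=a\cos x+b\cos(\alpha x)$ for all real $a,b,\alpha$. Bohr almost periodicity in $x$ is preserved too (Lemma~\ref{l.local}), whereas it can be lost under the KdV flow \cite{CKV24}.

For even $p\geq4$ the result is partial. The set $\Omega_p$ is residual, but has Lebesgue measure zero when $\nu\geq2$, and we do not know whether real solutions can blow up for the other wave vectors. Remark~\ref{r.onesided} gives a necessary condition for such a blow-up.
\end{rema}

The second result says that decay of the Fourier coefficients cannot break down while the solution stays bounded. It holds for all $p$ and $\omega$, and for complex data.

\begin{theob}
Let $u_0$ have the form \eqref{data}, and let $u$ be a solution of \eqref{gbbm} on $[-T,T]$. Then $u$ is spatially quasi-periodic, and $c_T^*(n):=\sup_{|t|\leq T}|c(t,n)|$ has the following properties.
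\begin{enumerate}
\item We have $\sum_nc_T^*(n)<\infty$. More generally, let $\lambda:\Z^\nu\to[1,\infty)$ satisfy $\lambda(m+n)\leq\lambda(m)\lambda(n)$ and $\log\lambda(n)=o(|n|)$. If $\sum_n\lambda(n)|c(n)|<\infty$, then $\sum_n\lambda(n)c_T^*(n)<\infty$.
\item If \eqref{pod} holds with $r>\nu$, then $c_T^*(n)\leq C_T(1+|n|)^{-r}$ for some $C_T<\infty$.
\item If \eqref{exd} holds with $\rho>0$, then $c_T^*(n)\leq C_Te^{-\rho_T|n|}$ for some $C_T<\infty$ and $\rho_T>0$. If in addition $u_0$ is real and $p=2$ or $p$ is odd, one can take
\[
C_T=C(1+T)^{\kappa_p},\qquad \rho_T=\exp\big(-C(1+T)^{\lfloor p/2\rfloor+1}\big),
\]
with $C$ independent of $T$.
\end{enumerate}
\end{theob}

If \eqref{pod} holds with $r>\nu+2$, then $\sum_n|n|^2|c(n)|<\infty$ and $u_0\in C_b^2$. Hence the two theorems give the following global version of \cite[Theorems A and B]{DLX22}.

\begin{coro}\label{c.main}
Suppose that $p=2$, or $p$ is odd, or $\omega\in\Omega_p$. Let the real data \eqref{data} obey \eqref{exd} with $\rho>0$ or \eqref{pod} with $r>\nu+2$, where $\mathcal A>0$ is arbitrary. Then \eqref{gbbm} has a unique classical solution
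\[
u(t,x)=\sum_{n\in\Z^\nu}c(t,n)e^{\ii\langle n\rangle x},\qquad (t,x)\in\R^2.
\]
Locally uniformly in $t$, its coefficients decay exponentially in the first case and are $O((1+|n|)^{-r})$ in the second.
\end{coro}

The local theory of \cite{DLX22} does not need real data. The global theory does, and for complex data the horizon $\mathcal A^{-1}$ is sharp up to a logarithm.

\begin{theoc}
Let $p\geq2$, $\omega$, and $\rho>0$ be given. There is a constant $C$ such that for each $0<\mathcal A\leq1$ some complex datum \eqref{data} obeying \eqref{exd} has a classical solution on an interval $[0,T_+)$ with
\[
\lim_{t\uparrow T_+}\|u(t)\|=\infty,\qquad T_+\leq C\mathcal A^{-1}\log(2/\mathcal A).
\]
\end{theoc}

\begin{rema}
(a) In case (i) of Theorem A we localize a conserved density to a window whose length is chosen in terms of the target time. This method comes from the study of infinite anharmonic systems \cite{LLL77,BCDM07}. Dodson, Soffer, and Spencer \cite{DSS20} applied it to lattice and regularized Schr\"odinger equations with bounded data, and their argument is the closest precedent for ours. Large windows are also used in \cite{K26}.

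\medskip

(b) The method succeeds when the flux grows less than quadratically in the localized quantity. For the $H^1$ energy of gBBM the power is $(p+1)/2$, which is admissible only for $p=2$. Our observation is that the flux of the Hamiltonian gives the power $2p/(p+1)$, which is less than $2$ for every $p$. The Hamiltonian is coercive when $p$ is odd. For decaying or periodic data this coercivity was exploited by Bona-Chen \cite{BC03} and Kim-Kwak \cite{KK26}. For $p=2$ and rough data we estimate the energy of a smoother remainder, in the spirit of Bona-Tzvetkov \cite{BT09}.

\medskip

(c) Condition \eqref{omega} is modeled on Gordon's condition in spectral theory \cite{G76}. Rapid periodic approximation was used by Oh \cite{O15} to construct global limit periodic solutions of defocusing Schr\"odinger equations.

\medskip

(d) The supremum norm does not control $\sum_n|c(t,n)|$, so Theorem B requires a separate argument. All of its parts follow from one majorant for the Fourier coefficients (Lemma~\ref{l.major}). We obtain it by adapting Calder\'on's proof of the Wiener-L\'evy theorem \cite[Chapter VI]{Z59}, with the solution map in place of an analytic function of one variable. The coefficient estimate used there is a standard one for holomorphic functions on $\ell^1$; compare \cite{R87}.

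\medskip

(e) Blow-up of complex solutions is a known phenomenon for KdV and related dispersive equations; see \cite{B87,BW01}. The use of moving complex singularities and of one-sided Fourier series goes back to such works. The purpose of Theorem C is the bound on the blow-up time for small data.

\medskip

(f) The ingredients of Corollary~\ref{c.main} fit together as follows:
\[
\small
\xymatrix{
\boxed{\text{ODE in }C_b}\ar[r]\ar[d]&\boxed{\text{local conservation laws}}\ar[d]^{\text{long windows}}\\
\boxed{\text{holomorphic solution map}}\ar[d]_{\text{Cauchy estimates}}&\boxed{\text{global existence}}\ar[d]\\
\boxed{\text{Fourier majorant}}\ar[r]&\boxed{\text{decay for all times}}
}
\]
\end{rema}

\section{The Special Case $p=2$: BBM}

This section proves Theorem A for BBM. The assumption $p=2$ enters only in Sections~\ref{s.energy} and~\ref{s.exist}. Everything else is stated for general $p$ and will be reused. Since \eqref{gbbm} is invariant under $(t,x)\mapsto(-t,-x)$, all estimates in the paper need only be proved for $t\geq0$.

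\subsection{Reduction}

Set
\[
f(u):=u+\frac{u^p}p,\qquad F(u):=\frac{u^2}2+\frac{u^{p+1}}{p(p+1)},\qquad G(x):=\frac12e^{-|x|},\qquad K:=-G'.
\]
Then $F'=f$, $\int G=1$, and $|K|=G$ almost everywhere. For $g\in C_b$ we have $G*g\in C_b^2$ and
\begin{align}\label{green}
(G*g)'=-K*g,\qquad (G*g)''=G*g-g.
\end{align}
In particular, convolution with $K$ is bounded from $C_b^k$ to $C_b^{k+1}$. As in \cite{BBM72}, we invert $1-\partial_x^2$ and consider
\begin{align}\label{ode}
u_t=K*f(u),\qquad u(0)=u_0.
\end{align}

\begin{lemm}\label{l.local}
For $u_0\in C_b$, the ODE \eqref{ode} has a unique maximal solution $u\in C^1(I;C_b)$, $I=(-T_-,T_+)$. It solves \eqref{gbbm} and has the following properties.
\begin{enumerate}
\item If $T_+<\infty$, then $\|u(t)\|\to\infty$ as $t\uparrow T_+$.
\item For $t\geq0$, the set of data with $T_+>t$ is open in $C_b$, and $u_0\mapsto u(t)$ is holomorphic on it.
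\item If $u_0$ is real, or lies in $\mathcal Q_\omega$, or is Bohr almost periodic, then the same is true of $u(t)$.
\item If $u_0\in C_b^k$ with $k\geq0$, then $u-u_0\in C^1(I;C_b^{k+1})$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $u\mapsto K*f(u)$ is a continuous polynomial on the complex Banach algebra $C_b$, so it is Lipschitz on bounded sets. On any ball of data the Picard iterates therefore converge uniformly, on a time interval that depends only on the radius. The iterates are polynomials in $u_0$, so the limit is holomorphic. Existence, uniqueness, (1), and (2) follow in the usual way by composing such short steps. By \eqref{green}, $(1-\partial_x^2)u_t=-f(u)_x$, which is \eqref{gbbm}.

Each class in (3) is a closed real subalgebra of $C_b$. Each is invariant under convolution with $K$, because $K$ is real and $K*e^{\ii\xi x}=-\ii\xi(1+\xi^2)^{-1}e^{\ii\xi x}$. Thus the Picard iterates stay in the class at every step.

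For (4), write $u(t)-u_0=\int_0^tK*f(u(s))\dd s$. If $u\in C(I;C_b^j)$, this gives $u-u_0\in C^1(I;C_b^{j+1})$, and hence $u\in C(I;C_b^{j+1})$ if $j<k$. The claim follows by induction, starting at $j=0$.
\end{proof}

For $0\leq T<T_+$ define
\begin{align}\label{gamma}
\Gamma(T):=\int_0^T\Big(1+\big\|G*(1+|u(t)|)^{p-1}\big\|\Big)\dd t.
\end{align}

\begin{lemm}\label{l.stab}
Let $T<T_+$, and let $\tilde u_0\in C_b$ satisfy $\|\tilde u_0-u_0\|<e^{-\Gamma(T)}$. Then the solution $\tilde u$ of \eqref{ode} with data $\tilde u_0$ exists on $[0,T]$, and
\[
\|\tilde u(t)-u(t)\|\leq e^{\Gamma(T)}\|\tilde u_0-u_0\|<1,\quad 0\leq t\leq T.
\]
\end{lemm}

\begin{proof}
As long as $\|\tilde u-u\|\leq1$, we have $|f(\tilde u)-f(u)|\leq(1+(1+|u|)^{p-1})\|\tilde u-u\|$ pointwise. Since $|K|=G$, Gronwall's inequality gives the stated bound on any such initial subinterval of $[0,T]$. By continuity, $\|\tilde u-u\|$ never reaches $1$ in $[0,T]$. Lemma~\ref{l.local}(1) then shows that $\tilde u$ exists on all of $[0,T]$.
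\end{proof}

\subsection{Local Conservation Laws}

Let $u$ be a real solution of \eqref{ode}, and put $w:=G*f(u)$. By \eqref{green},
\begin{align}\label{w}
u_t=-w_x,\qquad w_{xx}=w-f(u),\qquad \max\{|w|,|w_x|\}\leq G*|f(u)|.
\end{align}
The next lemma contains the local forms of the two classical nonlinear invariants.

\begin{lemm}
We have
\begin{align}\label{ham}
\partial_tF(u)+\tfrac12\partial_x(w^2-w_x^2)=0.
\end{align}
If $z\in C_b$ is real and $u_0-z\in C_b^1$, then $v:=u-z$ belongs to $C^1(I;C_b^1)$ and
\begin{align}\label{en}
\partial_t(v^2+v_x^2)+2\partial_x\big(vw-F(v)\big)=2\big(f(u)-f(v)\big)v_x.
\end{align}
\end{lemm}

\begin{proof}
By \eqref{w}, $\partial_tF(u)=-(w-w_{xx})w_x$, which is \eqref{ham}. The regularity of $v$ follows from Lemma~\ref{l.local}(4) with $k=0$. Since $v_t=-w_x$ and $v_{xt}=f(u)-w$, we get $vv_t+v_xv_{xt}=-(vw)_x+f(u)v_x$. Together with $F(v)_x=f(v)v_x$ this yields \eqref{en}.
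\end{proof}

We measure densities in the uniformly local norms
\[
[g]_R:=\sup_{y\in\R}\int_\R e^{-|x-y|/R}|g(x)|\dd x,\qquad R\geq2.
\]
They increase with $R$, and they satisfy $[g]_R\leq2R\|g\|$ and $[gh]_R\leq[g^2]_R^{1/2}[h^2]_R^{1/2}$. In particular, $[\,\cdot\,]_R$ is continuous on $C_b$.

\begin{lemm}
Let $R\geq2$.
\begin{enumerate}
\item For $g\in C_b$,
\begin{align}\label{conv}
\|G*g\|\leq[g]_R,\qquad [G*g]_R\leq2[g]_R.
\end{align}
\item For real $v\in C_b^1$ and $m\geq2$,
\begin{align}\label{gn}
\|v\|^m\leq m\big[|v|^{2m-2}\big]_R^{1/2}\big[v^2+v_x^2\big]_R^{1/2}.
\end{align}
\item If $g_t+J_x=S$, where $0\leq g\in C^1([0,T];C_b)$ and $J\in C([0,T];C_b^1)$, then
\begin{align}\label{bal}
[g(t)]_R\leq[g(0)]_R+\int_0^t\big(R^{-1}[J(s)]_R+[S(s)]_R\big)\dd s,\quad 0\leq t\leq T.
\end{align}
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $y$ and let $\phi(x)=e^{-|x-y|/R}$, so that $|\phi'|\leq\phi/R$.

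(1) The first bound follows from $G(y-x)\leq\phi(x)$. The second follows from Fubini's theorem and $G*\phi\leq\phi\int G(s)e^{|s|/2}\dd s=2\phi$.

(2) We have
\[
2|v(y)|^m\leq\int\big|(\phi|v|^m)_x\big|\leq\int\phi|v|^{m-1}\big(\tfrac12|v|+m|v_x|\big)\leq2m\int\phi|v|^{m-1}(v^2+v_x^2)^{1/2}.
\]
Now apply the Cauchy-Schwarz inequality.

(3) Integrate $\frac{\rm d}{{\rm d}t}\int\phi g=\int\phi'J+\int\phi S$ in time and take the supremum over $y$.
\end{proof}

\subsection{Uniformly Local Energy Bound}\label{s.energy}

A window of length $R$ initially holds energy $O(R)$, which allows an amplitude $O(R^{1/2})$. For BBM the energy then moves with speed $O(R^{1/2})$, so it needs a time of order $R^{1/2}$ to cross the window. The following lemma makes this precise.

\begin{lemm}\label{l.bbm}
Let $p=2$, let $u_0\in C_b$ be real, and let $0\leq t\leq T<T_+$. Then $\|u(t)\|\leq Ce^{CT}$, where $C$ depends only on $\|u_0\|$. If $u_0\in C_b^1$, then $\|u(t)\|\leq C(1+T)$, where $C$ depends only on $\|u_0\|$ and $\|u_0'\|$.
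\end{lemm}

\begin{proof}
Take $z=u_0$ for the first claim and $z=0$ for the second. With $R\geq2$ to be chosen, set
\[
v:=u-z,\qquad \beta:=\|z\|+\|z\|^2,\qquad E(t):=R+[v(t)^2+v_x(t)^2]_R.
\]
By \eqref{gn} with $m=2$, we have $\|v\|^2\leq2E$, and so $1+\|v\|\leq3E^{1/2}$. Since $|f(v)|\leq(1+\|v\|)|v|$ and $|F(v)|\leq(1+\|v\|)v^2$, it follows that
\[
[f(v)^2]_R^{1/2}\leq3E,\qquad [F(v)]_R\leq3E^{3/2}.
\]
The difference $d:=f(u)-f(v)=z+z^2/2+zv$ obeys $|d|\leq\beta(1+|v|)$. Hence
\[
[d^2]_R\leq2\beta^2\big(2R+[v^2]_R\big)\leq4\beta^2E,\qquad [d\,v_x]_R\leq2\beta E.
\]
Jensen's inequality gives $w^2\leq G*(f(u)^2)$, so by \eqref{conv},
\[
[vw]_R\leq\sqrt2\,E^{1/2}[f(u)^2]_R^{1/2}\leq3\sqrt2\,E^{3/2}+2\sqrt2\,\beta E.
\]
We apply \eqref{bal} to \eqref{en} and use $R\geq2$ to obtain
\begin{align}\label{Eineq}
E(t)\leq Y_0R+\int_0^t\big(15R^{-1}E(s)^{1/2}+7\beta\big)E(s)\dd s,\qquad Y_0:=1+2\|v(0)^2+v_x(0)^2\|.
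\end{align}

Now choose
\[
Y:=3Y_0e^{7\beta T},\qquad R:=2+225\,T^2Y.
\]
Then $E(0)<YR$. On any interval $[0,T']\subset[0,T]$ on which $E\leq YR$, we have $15TR^{-1}E^{1/2}\leq1$. There, \eqref{Eineq} and Gronwall's inequality give $E\leq Y_0Re^{1+7\beta T}<YR$. By continuity, $E<YR$ on all of $[0,T]$. Thus
\[
\|u(t)\|\leq\|z\|+(2YR)^{1/2}.
\]
This proves both claims, because $\beta=0$ when $z=0$.
\end{proof}

\subsection{Proof of Theorem A: Existence}\label{s.exist}

\begin{proof}[Proof for $p=2$]
If $T_+$ were finite, Lemma~\ref{l.bbm} would bound $\|u(t)\|$ on $[0,T_+)$, contrary to Lemma~\ref{l.local}(1). So $T_+=\infty$, and $T_-=\infty$ by reflection. The second part of Lemma~\ref{l.bbm} is \eqref{growth}. Quasi-periodicity and classical regularity follow from parts (3) and (4) of Lemma~\ref{l.local}.
\end{proof}

\subsection{Proof of Theorem A: Uniqueness}\label{s.unique}

We show, for any $p$ and any $u_0\in C_b$, that every solution of \eqref{gbbm} is a restriction of the one in Lemma~\ref{l.local}.

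\begin{proof}
Let $\tilde u$ be a solution on some interval, and set
\[
\Delta(t,x):=\tilde u(t,x)-u_0(x)-\int_0^t\big(K*f(\tilde u(s))\big)(x)\dd s.
\]
This function is continuous, is bounded in $x$, and vanishes at $t=0$. By \eqref{gbbm} and \eqref{green}, $\partial_t(1-\partial_x^2)\Delta=0$ in the sense of distributions. Hence $\int\Delta(t,x)(\chi-\chi'')(x)\dd x=0$ for every $t$ and every test function $\chi$. So $\Delta(t,\cdot)$ is a bounded linear combination of $e^x$ and $e^{-x}$, that is, $\Delta=0$. It follows that $t\mapsto\tilde u(t)$ is locally Lipschitz with values in $C_b$, and then that it is a $C^1$ solution of \eqref{ode}. Lemma~\ref{l.local} now gives $\tilde u=u$.
\end{proof}

\section{The General Case: gBBM}

In view of Lemma~\ref{l.local} and Section~\ref{s.unique}, what remains of Theorem A is to prove $T_+=\infty$ in the other cases, and \eqref{growth} for odd $p$. The data are real throughout this section.

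\subsection{Odd Powers}

For general $p$ the term $R^{-1}E^{1/2}$ in \eqref{Eineq} becomes $R^{-1}E^{(p-1)/2}$. When $E$ is of order $R$ and $p\geq3$, this is no longer small. We therefore use \eqref{ham} in place of \eqref{en}. If $p$ is odd, there is a constant $a=a(p)\geq1$ such that
\begin{align}\label{coer}
h:=a+F(u)\quad\text{satisfies}\quad(1+|u|)^{p+1}\leq ah.
\end{align}

\begin{lemm}\label{l.odd}
Let $p$ be odd and $u_0\in C_b$. There are constants $C_1\geq2$ and $C$, depending only on $p$ and $\|u_0\|$, such that for $0\leq t\leq T<T_+$ and $R=C_1(1+T)^{(p+1)/2}$,
\begin{align}
\label{hbound}[h(t)]_R&\leq C(1+T)^{(p+1)/2},\\
\label{avg}\big\|G*(1+|u(t)|)^j\big\|&\leq C(1+T)^{j/2},\quad 1\leq j\leq p+1,\\
\label{rough}\|u(t)\|&\leq C(1+T)^{1+p/2}.
\end{align}
\end{lemm}

\begin{proof}
Let $\gamma:=\frac{p-1}{p+1}$ and $H(t):=[h(t)]_R$. We have $|f(u)|\leq(1+|u|)^p\leq(ah)^{p/(p+1)}$. Therefore \eqref{w} and Jensen's inequality give
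\[
|w^2-w_x^2|\leq\big(G*|f(u)|\big)^2\leq(a\,G*h)^{1+\gamma}.
\]
Using both parts of \eqref{conv}, we find
\[
\tfrac12[w^2-w_x^2]_R\leq\tfrac12a^{1+\gamma}\|G*h\|^\gamma[G*h]_R\leq(aH)^{1+\gamma}.
\]
Put $H_0:=2(a+F(\|u_0\|))$. By \eqref{ham} and \eqref{bal},
\[
H(t)\leq H_0R+R^{-1}\int_0^t(aH(s))^{1+\gamma}\dd s.
\]
Since $1-\gamma=\frac2{p+1}$, our choice of $R$ gives $R^{1-\gamma}=C_1^{1-\gamma}(1+T)$. Thus, as long as $H\leq2H_0R$,
\[
H(t)\leq H_0R+T(2aH_0)^{1+\gamma}R^\gamma\leq\big(H_0+(2aH_0)^{1+\gamma}C_1^{\gamma-1}\big)R.
\]
Fix $C_1\geq2$ so large that the right-hand side is at most $\frac32H_0R$. By continuity, $H\leq2H_0R$ on $[0,T]$, which is \eqref{hbound}.

By Jensen's inequality and \eqref{conv}, $G*(1+|u|)^j\leq(aH)^{j/(p+1)}$. This gives \eqref{avg}. Finally, \eqref{ode} and \eqref{avg} with $j=p$ give $\|u_t\|\leq C(1+T)^{p/2}$, and \eqref{rough} follows by integration in time.
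\end{proof}

Once the Hamiltonian density is under control, so is the energy flux. This improves \eqref{rough} for differentiable data.

\begin{lemm}\label{l.growth}
If $p$ is odd and $u_0\in C_b^1$, then $\|u(t)\|\leq C(1+T)^{\kappa_p}$ for $0\leq t\leq T<T_+$, where $C$ depends only on $p$, $\|u_0\|$, and $\|u_0'\|$.
\end{lemm}

\begin{proof}
Write $\tau=1+T$ and $R'=2\tau^{(p+3)/4}$. Then $2\leq R'\leq R$, with $R$ as in Lemma~\ref{l.odd}. By \eqref{coer}, we have $|F(u)|\leq ah$ and $|u(x)||f(u(y))|\leq ah(x)+ah(y)$. Hence $|uw-F(u)|\leq a(2h+G*h)$, and \eqref{conv} and \eqref{hbound} yield
\[
[uw-F(u)]_{R'}\leq4a[h]_R\leq C\tau^{(p+1)/2}.
\]
We apply \eqref{bal} to \eqref{en} with $z=0$ and get
\[
[u^2+u_x^2]_{R'}\leq CR'+C(R')^{-1}\tau^{(p+3)/2}\leq C\tau^{(p+3)/4}.
\]
Now use \eqref{gn} with the window $R'$ and $m=(p+3)/2$, so that $2m-2=p+1$:
\[
\|u(t)\|^{(p+3)/2}\leq C\tau^{(p+1)/4}\tau^{(p+3)/8}=C\tau^{(3p+5)/8}.
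\]
Since $\frac{3p+5}{4(p+3)}=\kappa_p$, the lemma follows.
\end{proof}

By \eqref{rough} and Lemma~\ref{l.local}(1), $T_+=\infty$ for odd $p$. Together with Lemma~\ref{l.growth}, this finishes case (i) of Theorem A.

\begin{rema}\label{r.onesided}
The parity of $p$ was used only in \eqref{coer}. If $p$ is even and $u$ is bounded below on $[0,T_+)\times\R$, then \eqref{coer} still holds for large $a$. If $u$ is bounded above, it holds for $h=a-F(u)$. In either case the proof of Lemma~\ref{l.odd} applies. So a real solution that blows up in finite time must be unbounded both above and below.
\end{rema}

\subsection{Arbitrary Powers and Generic Wave Vectors}\label{s.generic}

If $L$ is a very good almost period, the energy fluxes at the two ends of an interval of length $L$ nearly cancel. No sign condition on $F$ is then needed.

\begin{lemm}\label{l.gordon}
Let $p\geq2$ and $u_0\in C_b^1$. Suppose that there are $C_0>0$ and $L_j\geq j$ with
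\[
\|u_0(\cdot+L_j)-u_0\|\leq C_0\exp\big(-jL_j^{(p-1)/2}\big),\quad\forall j\geq1.
\]
Then $T_+=\infty$.
\end{lemm}

\begin{proof}
Assume that $T_+<\infty$. Let $M:=\|u_0^2+(u_0')^2\|^{1/2}$ and $\Lambda_j:=2(M+1)L_j^{1/2}$. By Lemma~\ref{l.local}(1) there is a first time $T_j\in(0,T_+)$ with $\|u(T_j)\|=\Lambda_j$. Then
\[
\Gamma(T_j)\leq T_+\big(1+(1+\Lambda_j)^{p-1}\big)\leq C_2L_j^{(p-1)/2},
\]
with $C_2$ independent of $j$. For large $j$, Lemma~\ref{l.stab} applies to the translated solution and gives
\[
\|u(t,\cdot+L_j)-u(t)\|\leq\eta_j:=C_0\exp\big((C_2-j)L_j^{(p-1)/2}\big),\quad 0\leq t\leq T_j.
\]
On $[-\Lambda_j,\Lambda_j]$ we have $|f|\leq2\Lambda_j^p$ and $|f'|\leq2\Lambda_j^{p-1}$. Hence $J:=uw-F(u)$ satisfies
\[
|J(t,y+L_j)-J(t,y)|\leq6\Lambda_j^p\eta_j,\quad 0\leq t\leq T_j,\ y\in\R.
\]
Note that $\Lambda_j^p\eta_j\to0$. We integrate \eqref{en} with $z=0$ over $[0,T_j]\times[y,y+L_j]$. For large $j$ and all $y$, this gives
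\[
\int_y^{y+L_j}(u^2+u_x^2)(T_j,x)\dd x\leq M^2L_j+12T_+\Lambda_j^p\eta_j\leq M^2L_j+1.
\]
On an interval of length at least one, $\max u^2\leq\min u^2+2\int|uu_x|\leq2\int(u^2+u_x^2)$. Thus
\[
4(M+1)^2L_j=\|u(T_j)\|^2\leq2(M^2L_j+1),
\]
which is impossible.
\end{proof}

For data of the form \eqref{data} we have
\[
\|u_0(\cdot+L)-u_0\|\leq\operatorname{dist}(L\omega,2\pi\Z^\nu)\sum_{n\in\Z^\nu}|n||c(n)|.
\]
So in case (ii) Lemma~\ref{l.gordon} applies to $u_0$ and to its reflection. Theorem A is now proved.

It remains to justify that $\Omega_p$ is a dense $G_\delta$ set. For fixed $j$, the set of $\omega\in\R^\nu$ that satisfy \eqref{omega} for some $L_j\geq j$ is open, and it contains $\mathbb Q^\nu$. For fixed $n\neq0$, the set $\{\omega:n\cdot\omega\neq0\}$ is also open and dense. The intersection of these countably many sets is $\Omega_p$, and Baire's theorem applies.

\section{Proof of Theorem B}

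By Section~\ref{s.unique} and Lemma~\ref{l.local}, the given solution solves \eqref{ode}, it is spatially quasi-periodic, and $T<T_+$. Again it is enough to consider $0\leq t\leq T$. Set
\[
\delta:=e^{-\Gamma(T)},\qquad B:=1+\max_{0\leq t\leq T}\|u(t)\|,\qquad e_\sigma(n):=e^{-\sigma|n|}.
\]
In this section $*$ denotes convolution on $\Z^\nu$. We write $b^{*k}$ for the $k$-th convolution power of $b$, where $b^{*0}$ is the unit mass at the origin.

\begin{lemm}\label{l.major}
Suppose that $N\in\mathbb N$ and $\sigma>0$ satisfy
\begin{align}\label{choice}
\sum_{|n|>N}|c(n)|\leq\frac\delta{24},\qquad \sum_{|n|\leq N}|c(n)|\big(e^{\sigma|n|}-1\big)\leq\frac\delta4.
\end{align}
Let $b(n):=12\delta^{-1}|c(n)|$ for $|n|>N$ and $b(n):=0$ otherwise, so that $\|b\|_{\ell^1}\leq\frac12$. Then
\begin{align}\label{major}
|c(t,n)|\leq B\sum_{k=0}^\infty\big(e_\sigma*b^{*k}\big)(n),\quad 0\leq t\leq T,\ n\in\Z^\nu.
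\end{align}
\end{lemm}

\begin{proof}
Fix $t\in[0,T]$.

\emph{Step 1: a holomorphic function of finitely many variables.} Let $\mathcal O\subset C_b$ be the union of the open balls of radius $\delta$ centered at the translates of $u_0$. Translation does not change $\Gamma(T)$ or $B$. So by Lemma~\ref{l.stab}, the solution with data $\varphi\in\mathcal O$ exists on $[0,T]$ and is bounded by $B$. Denote its value at $(t,0)$ by $\Phi(\varphi)$. By Lemma~\ref{l.local}(2), $\Phi$ is holomorphic on $\mathcal O$.

For $\theta\in\R^\nu$ let $U_\theta(x):=\sum_nc(n)e^{\ii n\cdot\theta}e^{\ii\langle n\rangle x}$. The map $\theta\mapsto U_\theta\in C_b$ is continuous and periodic, and $U_{\omega y}=u_0(\cdot+y)$. By Kronecker's theorem, each $U_\theta$ is a uniform limit of translates of $u_0$. Hence $\mathcal O$ contains the open ball of radius $\delta$ around $U_\theta$.

Let $S$ be a finite subset of $\{m\in\Z^\nu:|m|>N\}$. For $\theta\in\mathbb C^\nu$ and $\zeta\in\mathbb C^S$ put
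\[
\varphi_{\theta,\zeta}(x):=\sum_{|n|\leq N}c(n)e^{\ii n\cdot\theta}e^{\ii\langle n\rangle x}+\sum_{m\in S}\zeta_me^{\ii\langle m\rangle x}.
\]
On the set
\[
\mathcal D:=\Big\{(\theta,\zeta):\ \max_j|\operatorname{Im}\theta_j|\leq\sigma,\ \sum_{m\in S}|\zeta_m|\leq\frac\delta4\Big\}
\]
we have $\|\varphi_{\theta,\zeta}-U_{\operatorname{Re}\theta}\|\leq\frac\delta4+\frac\delta4+\frac\delta{24}<\delta$, by \eqref{choice}. Therefore $\Psi(\theta,\zeta):=\Phi(\varphi_{\theta,\zeta})$ is holomorphic in a neighborhood of $\mathcal D$. It is bounded by $B$ and $2\pi$-periodic in each $\theta_j$.

\emph{Step 2: Cauchy estimates that do not depend on $S$.} Expand $\Psi(\theta,\zeta)=\sum_\alpha\Psi_\alpha(\theta)\zeta^\alpha$, where $\alpha=(\alpha_m)_{m\in S}$ runs over multi-indices. Let $k=|\alpha|\geq1$. We set $\zeta_m=0$ whenever $\alpha_m=0$, and apply Cauchy's estimate in the other variables with radii $\delta\alpha_m/(4k)$. These radii add up to $\delta/4$. Using $k^k\leq3^kk!$ and $\alpha_m^{\alpha_m}\geq\alpha_m!$, we get
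\[
|\Psi_\alpha(\theta)|\leq B\Big(\frac4\delta\Big)^k\prod_{\alpha_m>0}\Big(\frac k{\alpha_m}\Big)^{\alpha_m}\leq B\Big(\frac{12}\delta\Big)^k\frac{k!}{\alpha!},\qquad\max_j|\operatorname{Im}\theta_j|\leq\sigma.
\]
The final bound also holds for $k=0$. Write $\Psi_\alpha(\theta)=\sum_{l\in\Z^\nu}\Psi_{\alpha,l}e^{\ii l\cdot\theta}$. Shifting the contour in each $\theta_j$ gives
\begin{align}\label{coef}
|\Psi_{\alpha,l}|\leq Be^{-\sigma|l|}\Big(\frac{12}\delta\Big)^{|\alpha|}\frac{|\alpha|!}{\alpha!}.
\end{align}

\emph{Step 3: the Fourier series of the solution.} Let $u_0^S$ be the part of the sum \eqref{data} with $|n|\leq N$ or $n\in S$, and let $u^S$ be the corresponding solution. For $y\in\R$ we have $u_0^S(\cdot+y)=\varphi_{\omega y,\zeta(y)}$, where $\zeta_m(y)=c(m)e^{\ii\langle m\rangle y}$. The polydisc with radii $|c(m)|$ lies in $\{\sum_m|\zeta_m|<\delta/4\}$, so the Taylor series of $\Psi$ converges at $\zeta(y)$. By translation invariance,
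\begin{align}\label{series}
u^S(t,y)=\Psi(\omega y,\zeta(y))=\sum_{\alpha,l}\Psi_{\alpha,l}\Big(\prod_{m\in S}c(m)^{\alpha_m}\Big)e^{\ii\langle l+\sum_m\alpha_mm\rangle y}.
\end{align}
By \eqref{coef}, the modulus of each term is at most $Be_\sigma(l)\frac{|\alpha|!}{\alpha!}\prod_mb(m)^{\alpha_m}$. By the multinomial theorem, for $k\geq0$ and $n'\in\Z^\nu$,
\[
\sum_{\substack{|\alpha|=k\\ \sum_m\alpha_mm=n'}}\frac{k!}{\alpha!}\prod_{m\in S}b(m)^{\alpha_m}=(b\mathbf 1_S)^{*k}(n')\leq b^{*k}(n').
\]
Since $\|b\|_{\ell^1}\leq\frac12$, the series \eqref{series} converges absolutely. By rational independence, the $n$-th Fourier coefficient of $u^S(t)$ comes exactly from the terms with $l+\sum_m\alpha_mm=n$. It is therefore bounded by the right-hand side of \eqref{major}.

Finally, let $S$ increase to $\{|m|>N\}$. By Lemma~\ref{l.stab}, $u^S(t)\to u(t)$ uniformly. So the Fourier coefficients converge, and \eqref{major} follows.
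\end{proof}

Observe that every sufficiently large $N$ satisfies \eqref{choice} for a suitable $\sigma>0$, and that $\delta$ does not depend on $N$.

\begin{proof}[Proof of Theorem B]
(1) The norm $\|g\|_\lambda:=\sum_n\lambda(n)|g(n)|$ is submultiplicative under convolution, and $\|e_\sigma\|_\lambda<\infty$ for each $\sigma>0$. Choose $N$ so large that $\|b\|_\lambda\leq\frac12$, and then choose $\sigma$ so that \eqref{choice} holds. The right-hand side of \eqref{major} has norm at most $2B\|e_\sigma\|_\lambda$, as required. The case $\lambda=1$ shows that the Fourier series of $u$ converges absolutely and uniformly. Its sum is $u$, because an almost periodic function is determined by its Fourier coefficients.

(2) Let $\|g\|_{(r)}:=\sup_n(1+|n|)^r|g(n)|$, and fix $N$ and $\sigma$ as in \eqref{choice}. If $n=n_0+\dots+n_k$, then $(1+|n|)^r\leq(k+1)^r\sum_{j=0}^k(1+|n_j|)^r$. Therefore
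\[
\|e_\sigma*b^{*k}\|_{(r)}\leq(k+1)^r\Big(2^{-k}\|e_\sigma\|_{(r)}+k\,2^{1-k}\|e_\sigma\|_{\ell^1}\|b\|_{(r)}\Big).
\]
By \eqref{pod}, $\|b\|_{(r)}$ is finite. So these bounds are summable in $k$, and the claim follows from \eqref{major}.

(3) Set
\[
A_1:=1+\sum_{n\in\Z^\nu}|n||c(n)|e^{\rho|n|/2},\qquad \sigma:=\min\Big\{\frac\rho2,\frac\delta{4A_1}\Big\}.
\]
Since $e^s-1\leq se^s$, the second condition in \eqref{choice} holds for every $N$. The terms with $k\geq1$ in \eqref{major} contribute at most $2B\|b\|_{\ell^1}$, which tends to zero as $N\to\infty$. Hence
\[
|c(t,n)|\leq Be^{-\sigma|n|}.
\]
Suppose now that $u_0$ is real and that $p=2$ or $p$ is odd. Then $B\leq C(1+T)^{\kappa_p}$ by \eqref{growth}. For $p=2$, \eqref{gamma} and \eqref{growth} give $\Gamma(T)\leq C(1+T)^2$. For odd $p$, \eqref{avg} with $j=p-1$ gives $\Gamma(T)\leq C(1+T)^{(p+1)/2}$. In both cases the exponent equals $\lfloor p/2\rfloor+1$. As $\delta=e^{-\Gamma(T)}$, the stated value of $\rho_T$ is admissible after enlarging $C$.
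\end{proof}

\section{Proof of Theorem C}

We construct a periodic traveling wave with a non-real speed, whose complex singularities move toward the real axis. Constants in this section may depend on $p$, $\omega$, and $\rho$, but not on $\mathcal A\in(0,1]$. Set
\[
\xi:=|\omega_1|>0,\qquad \varepsilon:=\mathcal A^{\frac1{p-1}},\qquad a:=\varepsilon e^{\frac{\ii\pi}{2(p-1)}},\qquad s:=\frac{f'(a)}{1+\xi^2}=\frac{1+\ii\mathcal A}{1+\xi^2}.
\]
We look for a solution of the form
\begin{align}\label{wave}
u(t,x)=a+g\big(Z_0e^{\ii\xi(x-st)}\big),
\end{align}
where $Z_0>0$ and $g(Z)$ is holomorphic in a disc around the origin. Let $D=Z\frac{\rm d}{{\rm d}Z}$. On such functions, $\partial_x=\ii\xi D$ and $\partial_t=-\ii\xi sD$. So \eqref{wave} solves the equation if $s(1+\xi^2D^2)g=f(a+g)-f(a)$, that is, if
\begin{align}\label{profile}
D^2g=g+P(g),\qquad P(y):=\frac1{ps\xi^2}\sum_{k=2}^p\binom pka^{p-k}y^k.
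\end{align}
Uniformly in $\mathcal A$, the coefficients of $P$ are bounded and the leading one is bounded away from zero.

\begin{lemm}\label{l.profile}
There are constants $r_0\in(0,1]$ and $C$ such that \eqref{profile} has a solution $g(Z)=\sum_{k\geq1}g_kZ^k$ with $g_1=1$ and the following properties.
\begin{enumerate}
\item $\sum_{k\geq1}|g_k|r_0^k\leq2r_0$.
\item The radius of convergence $\varrho$ is at most $C$.
\item The function $g$ is unbounded on $|Z|<\varrho$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Power series without constant term form a Banach algebra under the norm $\sum_k|g_k|r_0^k$. The series $P(g)$ contains only powers $Z^k$ with $k\geq2$, on which $D^2-1$ acts as multiplication by $k^2-1\geq3$. On the closed ball of radius $2r_0$, the map $g\mapsto P(g)$ has size $O(r_0^2)$ and Lipschitz constant $O(r_0)$. So for small $r_0$, the map $g\mapsto Z+(D^2-1)^{-1}P(g)$ is a contraction of this ball. Its fixed point solves \eqref{profile}.

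(2) The function $\psi(\tau):=g(e^\tau)$ is holomorphic for $\operatorname{Re}\tau<\log\varrho$, where $\varrho=\infty$ is allowed for now. It satisfies $\psi''=\psi+P(\psi)$. Both $\psi$ and $\psi'$ tend to zero as $\operatorname{Re}\tau\to-\infty$, so
\begin{align}\label{first}
(\psi')^2=Q(\psi),\qquad Q(y):=y^2+2\int_0^yP(\eta)\dd\eta.
\end{align}
The degree of $Q$ is $p+1\geq3$. Hence there are constants $c_3>0$ and $C_3\geq16/c_3$ such that $|Q(y)|\geq c_3|y|^3$ for $|y|\geq C_3$.

We claim that $|\psi(\tau_0)|\leq C_3$ whenever $\operatorname{Re}\tau_0<\log\varrho-1$. Suppose instead that $y_0:=\psi(\tau_0)$ has $|y_0|>C_3$. In the open set $V:=\{\tau:|\tau-\tau_0|<1,\ \psi'(\tau)\neq0\}$, solve
\[
\frac{{\rm d}\tau}{{\rm d}\mu}=\frac{y_0}{\psi'(\tau)},\qquad\tau(1)=\tau_0,
\]
for real $\mu\geq1$. Along this curve $\psi(\tau(\mu))=\mu y_0$. By \eqref{first},
\[
|\psi'(\tau(\mu))|\geq\big(c_3\mu^3|y_0|^3\big)^{1/2},\qquad\Big|\frac{{\rm d}\tau}{{\rm d}\mu}\Big|\leq\frac14\mu^{-3/2}.
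\]
Thus $|\tau(\mu)-\tau_0|\leq\frac12$, and the curve stays in a compact subset of $V$. It therefore exists for all $\mu\geq1$. But then $\psi$ is unbounded on the disc $|\tau-\tau_0|\leq\frac12$, which is absurd. This proves the claim.

Consequently $|g|\leq C_3$ on $|Z|<\varrho/e$. Cauchy's estimate for $g_1=1$ gives $\varrho\leq eC_3$.

(3) Suppose that $g$ is bounded. By \eqref{first}, both $\psi$ and $\psi'$ are bounded on the half-plane $\operatorname{Re}\tau<\log\varrho$. The local existence theorem for the holomorphic ODE $\psi''=\psi+P(\psi)$ then shows that the Taylor series of $\psi$ at all points of this half-plane converge on discs of a fixed radius. So $\psi$ extends holomorphically to a larger half-plane, where it is still $2\pi\ii$-periodic by the identity theorem. Then $g$ extends to a larger disc, contrary to the definition of $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem C]
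Define $u$ by \eqref{wave}, with $g$ from Lemma~\ref{l.profile} and $Z_0:=\frac12\varepsilon r_0e^{-\rho}<\varrho$. The Fourier coefficients of $u(0,\cdot)$ are $c(0)=a$ and $c(n)=g_kZ_0^k$ for $n=(k\operatorname{sgn}\omega_1,0,\dots,0)$, $k\geq1$. All others vanish. We have $|a|=\varepsilon$ and
\[
|g_k|Z_0^k\leq2r_0(\varepsilon/2)^ke^{-\rho k}\leq\varepsilon e^{-\rho k},
\]
so \eqref{exd} holds.

As $x$ varies, the argument of $g$ in \eqref{wave} runs through the circle of radius $Z_0\exp\big(\frac{\xi\mathcal At}{1+\xi^2}\big)$. Hence $u$ is a classical solution until this radius reaches $\varrho$, which happens at the time
\[
T_+=\frac{1+\xi^2}{\xi\mathcal A}\log\frac\varrho{Z_0}\leq C\mathcal A^{-1}\log\frac2{\mathcal A}.
\]
By Lemma~\ref{l.profile}(3) and the maximum principle, $\|u(t)\|\to\infty$ as $t\uparrow T_+$.
\end{proof}

\end{document}
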